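\documentclass{amsart}
\usepackage{amsthm,amssymb,mathrsfs,mathtools,enumerate,fullpage}
\usepackage{hyperref}

\renewcommand{\thepart}{\Alph{part}}
\numberwithin{section}{part}
\renewcommand{\thesection}{\thepart\arabic{section}}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\hf}{\mathbf{f}}
\newcommand{\hg}{\mathbf{g}}
\newcommand{\hh}{\mathbf{h}}
\newcommand{\hj}{\mathbf{j}}
\newcommand{\hk}{\mathbf{k}}
\newcommand{\hs}{\mathbf{s}}
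\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Yb}{\overline{Y}}
\newcommand{\Eis}{\mathrm{Eis}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Log}{\log^{[r+1]}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Nm}{Nm}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\title{Eisenstein degeneration of Euler systems via Siegel units}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Loeffler and Rivero showed that, along a Coleman family through a critical-slope Eisenstein series, Beilinson--Flach classes, diagonal cycles and Heegner classes degenerate respectively to Kato classes, Beilinson--Flach classes and elliptic units. We deduce all three statements from one identity in the first \'etale cohomology of the modular curve, followed by one differentiation. The proof also shows that no leading terms need to be taken, and it removes a big image hypothesis.
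\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection*{Overview}
Let $\hf$ be the Coleman family through the critical-slope stabilisation $f_\beta$ of an Eisenstein series $E_{r+2}(\psi,\tau)$. The fibre at $f_\beta$ of the Galois representation $V(\hf)^*$ has the character $\psi^{-1}$ as a quotient. Write $\pi$ for specialisation at $f_\beta$ followed by projection to this quotient, and let $\hg$, $\hh$ be ordinary cuspidal families of weights $\hk_2+2$, $\hk_3+2$. The main result of \cite{LR}, consisting of Theorems C1.13, C2.14 and C3.9 of that paper, computes the effect of $\pi$ on three Euler systems. We prove it in the following form, where $\doteq$ denotes equality up to a non-zero constant, with the sign conventions of \S\ref{s:not}.
\begin{enumerate}[(i)]
\item For Beilinson--Flach classes (Theorem \ref{t:BF}),
\[ \pi\big({}_d\kappa(\hf,\hg)\big)\doteq C_d\cdot\Log(\hj)\cdot\frac{L_p(\hg\times\tau,\hj-1-r)}{L_p(\Ad\hg)}\cdot\kappa(\hg\times\psi). \]
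\item For diagonal cycles, with $\hf$ of tame level one (Theorem \ref{t:diag}),
\[ \pi\big(\kappa(\hf,\hg,\hh)\big)\doteq\Log\big(\tfrac{r-\hk_2+\hk_3}{2}\big)\cdot{}_d\kappa(\hg,\hh)\big|_{\hj=1+(r+\hk_2+\hk_3)/2}. \]
\item For Heegner classes twisted by $\sigma^a\bar\sigma^b$, with $a+b=r$ (Theorem \ref{t:Heeg}),
\[ \pi\big(\kappa(\hf,K)\big)\doteq(-1)^a\Log(a)\cdot\kappa(\psi,K)(\sigma^{a+1}\bar\sigma^{b+1}). \]
\end{enumerate}
In \cite{LR} the classes are first divided by an undetermined power of a uniformiser at $f_\beta$, and (ii) assumes a big image hypothesis. We find that the exponent is zero and that the hypothesis is not needed.

The idea is to carry out the degeneration on the modular curve, before any Euler system is formed. The inclusion of $V(\hf)$ in geometric cohomology defines a class $\xi_\hf$ in the cohomology of the curve over $\QQ$. Siegel units give another such class $\Eis$, with coefficients of weight $-2-r$. A comparison of Hecke eigenvalues shows that
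\[ \pi(\xi_\hf)=\theta^{r+1}\Eis, \]
where $\theta^{r+1}$ is the transpose of $(r+1)$-fold differentiation. Each class on the left of (i)--(iii) is obtained by integrating $\xi_\hf$ against a function of the shape $[u,y]^a[v,y]^b$, where $[\ ,\ ]$ is the Weil pairing. Differentiating this function $r+1$ times gives $a(a-1)\cdots(a-r)$ times a function of the same shape. The scalar is the logarithm in the formulae, and the integral of $\Eis$ against the new function is the smaller Euler system.

The proof in \cite{LR} compares regulators instead. It analyses a chain of Galois lattices and the poles of overconvergent projectors, constructs triangulations and periods at $f_\beta$, and applies the reciprocity laws for the larger Euler systems. It then uses the vanishing of Selmer groups to remove poles and to run an induction on the order of vanishing. None of these steps occurs here, and no result of \cite{LR} is used. The identities (ii) and (iii) need no $p$-adic Hodge theory; the reciprocity laws of the smaller systems are quoted only to see that the two sides are non-zero. In (i) the degeneration is a cup product of two Siegel unit classes, and we use Kato's theorems to express it in terms of his normalised zeta element.

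Part A proves the identity on the modular curve. Part B writes the Euler systems as integrals, and Part C combines the two.

\subsection*{Relation to other work}
The statements are due to Loeffler and Rivero, and they make precise an analogy described in \cite{BCDDPR}. Polo and Rivero have extended the regulator method to circular units \cite{PR1}. For degenerations at weight one Eisenstein series, which we do not treat, see \cite{BDV,PR2}.

The closest antecedent of our argument is the work of Bella\"iche and Dasgupta \cite{BD}. They compute the $p$-adic $L$-function of $f_\beta$ by applying $\theta^{r+1}$ to a partial modular symbol of negative weight, and their logarithmic factor arises in the same way as ours. The operator itself comes from the work of Stevens; see \cite{PS,Bel}. The measure built from Siegel units is due to Kato, Colmez and Kings \cite{Kato,Col,Kin}, and the trilinear kernel is that of \cite{GS,BSV}. Treating an eigenspace as an arithmetic class on the same footing as an Eisenstein class is also the viewpoint of Burungale and Sangiovanni Vincentelli \cite{BS}, in the case of theta series. Our contribution is Theorem \ref{t:key} and its use to prove (i)--(iii).

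\part{Critical-slope Eisenstein series and Siegel units}

\section{Notations}\label{s:not}

Fix an odd prime $p$, a sufficiently large finite extension $L/\QQ_p$, and an isomorphism $\overline L\cong\CC$. A Dirichlet character $\chi$ is viewed as the Galois character sending a geometric Frobenius at $q$ to $\chi(q)$. We write $\eps$ for the cyclotomic character, and trivialise Tate twists using the roots of unity $e^{2\pi i/n}$.

Let $\cW$ be the space of characters of $\ZZ_p^\times$, written additively, with universal character $\hj$. If $a$ is a character with derivative $a'$ at $1$, put
\[ \Log(a)=a'(a'-1)\cdots(a'-r). \]
The objects considered below are normalised in the literature with varying constants and signs. We write $\doteq$ for equality up to a constant in $L^\times$ and possibly the sign $(-1)^{\hj}$. This sign is only a convention. In (i) it is changed by reversing the sign of the Weil pairing, in (ii) it is constant, and in (iii) it is changed by negating one basis vector of a Tate module.

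Let $\psi,\tau$ be primitive characters of conductors $N_1,N_2$, with $N=N_1N_2$ prime to $p$, and let $r\ge0$ satisfy $\psi\tau(-1)=(-1)^r$. The critical-slope stabilisation $f_\beta$ of $E_{r+2}(\psi,\tau)$ has eigenvalues
\begin{equation}\label{e:eig}
T_q=\psi(q)+q^{r+1}\tau(q)\quad(q\nmid Np),\qquad U_p=p^{r+1}\tau(p).
\end{equation}
As in \cite{LR}, we assume that it is $p$-decent and non-critical. The first condition is used only to ensure that $\psi\ne\tau$ if $r=0$. The second says that the generalised eigenspace for \eqref{e:eig} in overconvergent forms of weight $r+2$ and tame level $N$ is a line \cite[Definition 2.14]{Bel}. Let $\hf$ be the resulting family, of weight $\hk_1+2$, over a disc $V_1\ni r$, and let $X$ be a uniformiser at $r$.

The families $\hg,\hh$ are ordinary and cuspidal, over discs $V_2,V_3$ around noble points in the sense of \cite{LZ}. All three discs may be shrunk.

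\section{Overconvergent cohomology}

For $M$ prime to $p$, let $Y_M$ classify triples $(E,P,C)$, where $P$ is a point of order $M$ and $C$ is a subgroup of order $p$. (For small $M$ we add auxiliary level and take invariants.) The primitive vectors of $T_pE$ fall into two sets: the set $\sT'$ of those which reduce into $C$, and its complement $\sT$. Thus $[x,y]$ is a unit for $x\in\sT'$ and $y\in\sT$.

For a weight or family of weights $k$, let $\cD_k$ be the sheaf dual to the functions on $\sT$ which are homogeneous of degree $k$ and analytic on discs of radius $p^{-m}$. Define $\cD'_k$ in the same way from $\sT'$. The sheaf $\mathscr{D}_k$ of \cite{LR} is $\cD_k(-k)$.

We use the foundations of \cite{AIS} and \cite[\S4]{LZ}. Over an open disc of weights, these sheaves come from inverse systems of finite sheaves by inverting $p$, and we take continuous \'etale cohomology, with finitely many primes inverted in the base. The finite-slope part of cohomology is independent of $m$, so we take $m$ as large as needed. A class over $\cW$ means a compatible system of classes over an exhaustion by discs.

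The Hecke operator $T_q$ or $U_q$ is
\[ \xi\longmapsto\sum_D\hat\lambda_*\,\xi(E/D,\lambda P,\lambda C), \]
where $D$ runs over the subgroups of order $q$ not contained in $\langle P\rangle+C$, the map $\lambda\colon E\to E/D$ is the quotient, and $\hat\lambda$ is its dual. For $q=p$, the map $\hat\lambda$ identifies $\sT(E/D)$ with the set $\sT_D\subset\sT(E)$ of vectors reducing into $D$. The $\sT_D$ partition $\sT$. Hence, if $U_p\xi=\alpha\xi$ with $\alpha$ invertible, then
\begin{equation}\label{e:Up}
\xi|_{\sT_D}=\alpha^{-1}\hat\lambda_*\,\xi(E/D,\lambda P,\lambda C)
\end{equation}
on the curve classifying $(E,P,C,D)$. The transposed correspondence, with $\lambda_*$ in place of $\hat\lambda_*$, defines $U_p'$ on the cohomology of $\cD'_k$.

\begin{lemma}\label{l:HS}
We have $H^0(\Yb_M,\cD_k)=0$. Hence, for a Galois representation $W$ which is finite free over the coefficient ring,
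\[ H^1(Y_M,\cD_k\otimes W)=\big(H^1(\Yb_M,\cD_k)\otimes W\big)^{G_\QQ}. \]
The same holds with compact supports.
\end{lemma}

\begin{proof}
Homogeneous functions on $\sT=\ZZ_p^\times\times\ZZ_p$ are functions of one variable $t\in\ZZ_p$, and the geometric monodromy contains $t\mapsto t+p^m$. On each disc of radius $p^{-m}$, the operator $F\mapsto F(t+p^m)-F(t)$ is surjective on polynomials. So an invariant distribution is zero. Now apply the Hochschild--Serre spectral sequence.
\end{proof}

\section{The theta operator}

Let $F$ be homogeneous of degree $r$. Its derivatives of order $r$ have degree $0$. By Euler's identity, the symmetric form $d^{r+1}F$ at $y$ therefore vanishes when one of its arguments is $y$. So there is a unique function $\Theta F$, homogeneous of degree $-2-r$, such that
\[ \partial_v^{r+1}F(y)=[v,y]^{r+1}\,\Theta F(y)\qquad\text{for all }v. \]
The chain rule gives $\Theta(F\circ\gamma)=(\det\gamma)^{r+1}(\Theta F)\circ\gamma$. The transpose of $\Theta$ is thus a map of sheaves
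\[ \theta^{r+1}\colon\cD_{-2-r}(1)\longrightarrow\cD_r(-r), \]
and likewise for $\cD'$. For an isogeny $\lambda$ it satisfies
\begin{equation}\label{e:theta}
\lambda_*\circ\theta^{r+1}=(\deg\lambda)^{r+1}\,\theta^{r+1}\circ\lambda_*.
\end{equation}

\begin{lemma}\label{l:Bol}
Let $a,b$ be characters with $a+b=r$. On the set where $[u,y]$ and $[v,y]$ are units,
\[ \Theta\big([u,y]^a[v,y]^b\big)=\Log(a)\,[u,v]^{r+1}\,[u,y]^{a-r-1}[v,y]^{b-r-1}. \]
\end{lemma}

\begin{proof}
Differentiate in the direction $v$, using $\partial_v[v,y]=0$ and $\partial_v[u,y]=[u,v]$.
\end{proof}

\section{Eisenstein classes}

Let $c>1$ be prime to $6Mp$. By \cite[Proposition 1.3]{Kato}, there are units ${}_c\vartheta_E$ on $E-E[c]$ which are compatible with norms along isogenies of degree prime to $c$. They satisfy $(d^2-d^*)\,{}_c\vartheta_E=(c^2-c^*)\,{}_d\vartheta_E$, in additive notation.

Let $TE$ be the product of the Tate modules at a finite set of primes not dividing $c$, including those dividing $Mp$. Write $x/n\in E[n]$ for the reduction of $x\in TE$. The Kummer classes
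\[ {}_c\cS(x+nTE)={}_c\vartheta_E(x/n)\qquad(p\mid n) \]
define a class in $H^1$ of the modular curve with values in $\ZZ_p(1)$-valued measures on $\{x: x_p\text{ is primitive}\}$. This is the Eisenstein--Iwasawa class of \cite[\S4]{KLZ}.

For an isogeny $\lambda\colon E'\to E$, the set $\lambda(x+nTE')$ is a union of cosets modulo $n\deg\lambda$, and the corresponding torsion points form the fibre of $\hat\lambda$ over $x/n$. Norm compatibility therefore says that
\begin{equation}\label{e:isog}
\lambda_*({}_c\cS_{E'})={}_c\cS_E|_{\lambda(TE')}
\end{equation}
wherever both sides are defined.

Given a Galois-equivariant function $\phi\colon E[M]\to W$, define
\[ {}_c\Eis_k(\phi)\in H^1(Y_M,\cD_k\otimes W(1)),\qquad F\longmapsto\int_{x_p\in\sT}\phi(x/M)F(x_p)\,d\,{}_c\cS(x). \]
Define ${}_c\Eis'_k(\phi)$ in the same way from $\sT'$. We use two functions. One is the indicator function $\one_P$ of $P$. For the other, suppose $N\mid M$, choose $Q$ such that $(Q,P)$ has Weil pairing $e^{2\pi i/M}$, and set
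\[ \phi_f(y_1Q+y_2P)=\begin{cases}\psi(y_1/N_2)\,\tau^{-1}(y_2)&\text{if }N_2\mid y_1,\\0&\text{otherwise.}\end{cases} \]
This does not depend on $Q$. Its dependence on the root of unity makes it an equivariant function with values in $L(\psi^{-1})$.

\begin{lemma}\label{l:Hecke}
On ${}_c\Eis_k(\phi_f)$, the operator $T_q$ acts by $\tau(q)+q^{k+1}\psi(q)$ for $q\nmid Mpc$, and $U_p$ acts by $\tau(p)$. The class ${}_c\Eis'_k(\one_P)$ is fixed by $U_p'$.
\end{lemma}

\begin{proof}
If $\lambda\colon E\to E'$ has degree $q\nmid M$, we may use $(q^{-1}\lambda Q,\lambda P)$ as the basis of $E'[M]$. So $\phi_{f,E'}=\tau(q)\,\phi_{f,E}\circ\hat\lambda$. By \eqref{e:isog}, the Hecke operator multiplies the integrand at $x$ by $\tau(q)$ times the number of lattices $\hat\lambda(TE')$ containing $x$.

For $q=p$ this number is $1$. For $q\ne p$ it is $1+q\one_{qTE}(x)$. By \eqref{e:isog} again, the integral over $qTE$ is $q^k\psi\tau^{-1}(q)$ times the whole integral, which gives the eigenvalue of $T_q$. For $U_p'$, the $p$ sets $\lambda(\sT'(E))$ attached to a given target $E'$ partition $\sT'(E')$, and \eqref{e:isog} applies once more.
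\end{proof}

We can choose $c$, prime to any given integer, with $c^r\psi^{-1}\tau(c)\ne1$. The relation between ${}_c\vartheta$ and ${}_d\vartheta$ shows that
\[ \Eis\coloneqq\big(c^2-c^{r+2}\psi^{-1}\tau(c)\big)^{-1}\,{}_c\Eis_{-2-r}(\phi_f)\in H^1\big(Y_N,\cD_{-2-r}(1)\otimes\psi^{-1}\big) \]
is independent of this choice. So Lemma \ref{l:Hecke} applies to $\Eis$ for every $q\nmid N$.

\section{P-adic families}

\begin{lemma}\label{l:V}
The module $H^1(\Yb_N,\cD_{\hk_1}(-\hk_1))$ has a direct summand $V(\hf)$, free of rank two, on which the Hecke operators act through $\hf$. Its fibre $V(f_\beta)$ at $r$ is the whole generalised eigenspace for \eqref{e:eig} in $H^1(\Yb_N,\cD_r(-r))$.
\end{lemma}

\begin{proof}
In every weight $H^0$ vanishes by Lemma \ref{l:HS}, and $H^2$ vanishes because the curve is affine. Hence the part of $H^1$ of slope $\le r+1$ is finite free and commutes with specialisation. Consider the Hecke algebra acting on the sum of this module and the corresponding module of overconvergent forms. After shrinking $V_1$, the eigensystem \eqref{e:eig} determines an idempotent in this algebra. Let $V(\hf)$ be its image in cohomology.

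By non-criticality, its image in overconvergent forms is spanned by $\hf$. For large $k\in V_1\cap\ZZ$, the slope $r+1$ lies strictly between $0$ and $k+1$. The classicality theorems of Coleman and Stevens and the Eichler--Shimura isomorphism then identify the fibre of $V(\hf)$ at $k$ with the two-dimensional eigenspace of the cusp form $f_k$. Such $k$ are dense.
\end{proof}

\begin{definition}
Let $V(\hf)^*$ be the dual of $V(\hf)$. The \emph{tautological class}
\[ \xi_\hf\in H^1\big(Y_N,\cD_{\hk_1}(-\hk_1)\otimes V(\hf)^*\big) \]
is the class corresponding under Lemma \ref{l:HS} to the inclusion of $V(\hf)$ in geometric cohomology.
\end{definition}

Near a noble point the eigenspaces with and without compact supports agree \cite[\S4.6]{LZ}. So the same definition gives \emph{compactly supported} classes $\xi_\hg$ and $\xi_\hh$. We use the same symbols for pullbacks to higher tame level.

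\begin{theorem}\label{t:key}
The geometric class $e$ of $\theta^{r+1}\Eis$ lies in $V(f_\beta)$. Specialisation at $r$ followed by evaluation at $e$ is a Galois-equivariant map $\pi\colon V(\hf)^*\to L(\psi^{-1})$, and
\[ \pi(\xi_\hf)=\theta^{r+1}\Eis\qquad\text{in }H^1\big(Y_N,\cD_r(-r)\otimes\psi^{-1}\big). \]
\end{theorem}

\begin{proof}
By Lemma \ref{l:Hecke} and \eqref{e:theta}, the class $e$ has the eigenvalues \eqref{e:eig}. So it lies in $V(f_\beta)$ by Lemma \ref{l:V}. It comes from an arithmetic class with coefficients twisted by $\psi^{-1}$, so $G_\QQ$ acts on it by $\psi$. Both sides of the displayed formula have geometric class $e$, and hence they are equal by Lemma \ref{l:HS}.
\end{proof}

Each theorem of Part C shows in particular that $e\ne0$. Since $V(f_\beta)$ has the distinct constituents $\psi$ and $\tau\eps^{-1-r}$, the map $\pi$ is then the unique projection to $\psi^{-1}$, up to a scalar.

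\begin{remark}
In \cite{LR} the lattice $V(\hf)^*$ is defined using $\cD'$, and is later shown to be dual to $V(\hf)$. One can match the leading terms without that result. The two lattices agree after inverting $X$, by Poincar\'e duality, and both have $\psi^{-1}$ as a quotient. The reducibility ideal is $(X)$ (\cite[Theorem 1]{BC}, \cite[Remark 2.9]{Bel}), so there are just two stable lattices up to homothety, and only one of them has this quotient.
\end{remark}

\part{Euler systems as integrals}

\section{A trilinear form}

For a triple of characters $\hs=(s_1,s_2,s_3)$, define a function on $\sT'\times\sT\times\sT$ by
\[ K_\hs(x,y,z)=[y,z]^{s_1}[x,z]^{s_2}[x,y]^{s_3} \]
if $[y,z]$ is a unit, and by $0$ otherwise. Suppose we are given classes
\[ \xi_1\in H^1(Y_M,\cD'_{s_2+s_3}\otimes W_1),\quad\xi_2\in H^1(Y_M,\cD_{s_1+s_3}\otimes W_2),\quad\xi_3\in H^1_c(Y_M,\cD_{s_1+s_2}\otimes W_3). \]
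Integrate $K_\hs$ against $\xi_1\cup\xi_2\cup\xi_3$, and apply the trace $H^3_c(Y_M,W)\to H^1(\QQ,W(-1))$. This gives
\[ \langle\xi_1,\xi_2,\xi_3\rangle_\hs\in H^1\big(\QQ,W_1\otimes W_2\otimes W_3(s_1+s_2+s_3-1)\big). \]
The construction commutes with specialisation of weights and with maps of the $W_i$. Only $\xi_3$ needs compact support, which is why no pole will appear at $f_\beta$.

Lemma \ref{l:Bol}, applied in the variable $y$ or $x$, gives
\begin{align}
\langle\xi_1,\theta^{r+1}\xi_2,\xi_3\rangle_\hs&=\Log(s_1)\,\langle\xi_1,\xi_2,\xi_3\rangle_{\hs+(r+1)(-1,1,-1)}&&\text{if }s_1+s_3=r,\label{e:dy}\\
\langle\theta^{r+1}\xi_1,\xi_2,\xi_3\rangle_\hs&=(-1)^{r+1}\Log(s_2)\,\langle\xi_1,\xi_2,\xi_3\rangle_{\hs+(r+1)(1,-1,-1)}&&\text{if }s_2+s_3=r.\label{e:dx}
\end{align}

If $s_1\in\ZZ_{\ge0}$, we can drop the condition that $[y,z]$ be a unit. Denote the resulting form by $\langle\ \rangle^\natural_\hs$.

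\begin{lemma}\label{l:Euler}
Suppose that $U_p'\xi_1=\alpha_1\xi_1$, and that $U_p\xi_i=\alpha_i\xi_i$ with $\alpha_i$ invertible for $i=2,3$. Then
\[ \langle\xi_1,\xi_2,\xi_3\rangle_\hs=\Big(1-\frac{p^{s_1}\alpha_1}{\alpha_2\alpha_3}\Big)\langle\xi_1,\xi_2,\xi_3\rangle^\natural_\hs. \]
\end{lemma}

\begin{proof}
The difference $\langle\ \rangle^\natural-\langle\ \rangle$ is the integral over the union of the sets $\sT'\times\sT_D\times\sT_D$. Compute it on the curve classifying $(E,P,C,D)$, and substitute \eqref{e:Up} for $\xi_2$ and $\xi_3$. We have $[\hat\lambda y,\hat\lambda z]=p[y,z]$ and $[x,\hat\lambda y]=[\lambda x,y]$. The projection formula for the map $(E,P,C,D)\mapsto(E/D,\lambda P,\lambda C)$ then gives $p^{s_1}(\alpha_2\alpha_3)^{-1}\langle U_p'\xi_1,\xi_2,\xi_3\rangle^\natural_\hs$.
\end{proof}

The next lemma lets us recognise an Euler system by its interpolation property.

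\begin{lemma}\label{l:dense}
Let $W$ be a family of Galois representations of a number field $F$ over a closed polydisc. Suppose its fibres have no invariants outside a closed subset of codimension at least two. Then $H^1(F,W)$ is torsion-free, and a class is determined by its values on any Zariski-dense set.
\end{lemma}

\begin{proof}
The Tate algebra is factorial. For a prime element $h$ the hypothesis gives $H^0(F,W/h)=0$, so $H^1$ has no $h$-torsion. Moreover $H^1$ is finitely generated, and it commutes with specialisation on a dense open set \cite[\S1]{Pot}.
\end{proof}

The hypothesis holds for the universal cyclotomic or anticyclotomic twist of a family $W_0$, provided that some fibre of $W_0$ has no stable line over $\overline L$. Indeed, having a stable line means having invariants under the commutator subgroup, which is a closed condition, and each fibre has only finitely many twists with invariants. This covers a cusp form, the tensor product of two cusp forms of different weights, and a non-CM cusp form over any number field.

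\section{Double and triple products}

\subsection{Beilinson--Flach classes}
Let $M$ be a common multiple of the tame levels of $\hf$ and $\hg$, with no further prime factors, and let $d>1$ be prime to $6Mp$. We recall the interpolation property of ${}_d\kappa(\hf,\hg)$ from \cite[Theorems 3.5.9 and 5.4.2]{LZ}.

Let $k,\ell$ be large integers and $0\le j\le\min(k,\ell)$. Take the moment of degree $k+\ell-2j$ of ${}_d\Eis'(\one_P)$, and apply the Clebsch--Gordan map of \cite[\S5.1]{KLZ} divided by $(-1)^jj!\binom kj\binom\ell j$. Push forward along the diagonal $\Delta$, and project to $V(f_k)^*\otimes V(g_\ell)^*$. The value of ${}_d\kappa(\hf,\hg)$ at $(k,\ell,j)$ is this class multiplied by $1-p^j/a_p(f_k)a_p(g_\ell)$. The class of \cite{LR} has these values, and is allowed a priori to have a pole at $X=0$.

\begin{proposition}\label{p:BF}
We have
\[ {}_d\kappa(\hf,\hg)\doteq\big\langle{}_d\Eis'(\one_P),\xi_\hf,\xi_\hg\big\rangle_{(\hj,\ \hk_2-\hj,\ \hk_1-\hj)}. \]
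The same formula holds for the pair $(\hg,\hh)$.
\end{proposition}

\begin{proof}
As a trilinear form, the Clebsch--Gordan map is $j!\binom kj\binom\ell j[y,z]^j[x,z]^{\ell-j}[x,y]^{k-j}$. By Poincar\'e duality, projecting a class on $Y_M^2$ to $V(f_k)^*\otimes V(g_\ell)^*$ amounts to cupping it with $\xi_{f_k}\boxtimes\xi_{g_\ell}$ and taking the trace. The projection formula for $\Delta$ therefore identifies the projected class with $\pm\langle{}_d\Eis'(\one_P),\xi_{f_k},\xi_{g_\ell}\rangle^\natural$. Lemmas \ref{l:Hecke} and \ref{l:Euler} supply the Euler factor, and Lemma \ref{l:dense} concludes.
\end{proof}

\subsection{Diagonal cycles}\label{s:diag}
Suppose $N=1$, as in \cite[Theorem C2.14]{LR}; then $r>0$ and $\phi_f=1$. Suppose the nebentypes of $\hg$ and $\hh$ are mutually inverse, and choose $M$ as above for this pair. Fix a character $\mathbf t$ with $2\mathbf t=\hk_1+\hk_2+\hk_3$, and put $s_i=\mathbf t-\hk_i$.

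For $n\mid M$, let $\lambda\colon E\to E'$ have kernel $C+\langle(M/n)P\rangle$. Then $\iota_n\xi=\hat\lambda_*\,\xi(E',\lambda E[p])$ takes classes on $Y_1$ with coefficients in $\cD$ to classes on $Y_M$ with coefficients in $\cD'$. It is the Atkin--Lehner operator at $p$ composed with a degeneracy map. A diagonal class requires a test vector of level $M$ for $\hf$, which \cite{LR} leaves implicit. We take
\[ \breve\xi_\hf=\sum_{n\mid M}\frac{\mu(n)}{n}\,\iota_{M/n}\xi_\hf, \]
where $\mu$ is the M\"obius function. For $M=1$ there is no choice to make.

In \cite[\S8.1]{BSV} the diagonal class is defined as follows. One regards $K_\hs$ as a section of a sheaf of functions and pushes it forward to $Y_M^3$. One then takes the Abel--Jacobi image, applies the Atkin--Lehner operator at $p$ in the first factor, projects to the three eigenspaces, and divides by $a_p(\hf)$. By the projection formula, as above, this is
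\begin{equation}\label{e:diag}
\kappa(\hf,\hg,\hh)\doteq a_p(\hf)^{-1}\langle\breve\xi_\hf,\xi_\hg,\xi_\hh\rangle_\hs.
\end{equation}
The right-hand side extends that class across $X=0$. The extension is unique by Lemma \ref{l:dense}: over classical points of $\{r\}\times V_2\times V_3$ the constituents are pure of the non-zero weights $r$ and $-r-2$, so for small discs no fibre has invariants.

\section{Heegner classes and elliptic units}\label{s:CM}

Let $K$ be an imaginary quadratic field of class number one, with units $\pm1$, in which all primes dividing $Np$ split. Let $\sigma,\bar\sigma$ be its embeddings in $\QQ_p$, corresponding to primes $\fp,\bar\fp$. We view them as Galois characters as in \cite[\S2.3]{JLZ}, so that they are inverse to the characters on the Tate module of a CM curve.

Suppose $\tau=\psi^{-1}$, so that $N=N_1^2$, and choose an ideal $\fn$ with $\cO_K/\fn\cong\ZZ/N_1$. Let $z_K\in Y_N$ be the point with $E=\CC/\bar\fn^{-1}$, with $P$ a generator of $E[\fn^2]$, and with $C=E[\fp]$. Let $u,v$ be the idempotents of $T_pE=\cO_{K,\fp}\times\cO_{K,\bar\fp}$. We compute over a finite Galois extension $F/K$ over which $z_K$ is defined; restriction to $F$ is injective on cohomology.

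\subsection{Heegner classes}
Put $a=\hk_1/2+\hj$ and $b=\hk_1/2-\hj$. The Heegner class $\kappa(\hf,K)$ has coefficients in $V(\hf)^*\otimes\sigma^a\bar\sigma^b$, and its interpolation property is the following \cite[\S\S3, 5]{JLZ}.

Let $a,b\ge0$ be integers with $k=a+b$ large. For each subgroup $D\ne E[\fp],E[\bar\fp]$ of order $p$, push forward the symmetrised tensor $(\lambda u)^{\otimes a}\cdot(\lambda v)^{\otimes b}$ from the CM point $(E/D,\lambda P,\lambda C)$. The value of the class is the sum over $D$, projected to $V(f_k)^*$ and divided by $a_p(f_k)\binom ka$. The class depends on the basis $(u,v)$: rescaling it by $(t_1,t_2)$ multiplies the class by $t_1^at_2^b$. We use the basis fixed above.

Let $H_{a,b}(y)=[u,y]^a[v,y]^b$ where both pairings are units, and $0$ elsewhere.

\begin{proposition}\label{p:Heeg}
We have $\kappa(\hf,K)\doteq\int H_{a,b}\;z_K^*\xi_\hf$.
\end{proposition}

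\begin{proof}
The support of $H_{a,b}$ is the union of the $\sT_D$ for the subgroups $D$ above. By \eqref{e:Up}, the integral over $\sT_D$ is $a_p(f_k)^{-1}$ times the integral of $[\lambda u,y]^a[\lambda v,y]^b$ against the pullback of $\xi_{f_k}$ to $(E/D,\lambda P,\lambda C)$. The symmetrised tensor defines $\binom ka$ times this function. So the two classes have the same values, by the projection formula. Lemma \ref{l:dense} applies, because for large $k$ the slope of $f_k$ is not $0$, $\frac{k+1}2$ or $k+1$, and so $f_k$ is not a CM form.
\end{proof}

\subsection{Elliptic units}
Let $A=\CC/\cO_K$. The class $\kappa(\psi,K)$ is the $\psi$-component of the norm-compatible system ${}_c\vartheta_A(1/N_1p^n)$, with the smoothing factor removed \cite[\S15]{Kato}. Its value at $\sigma^{a}\bar\sigma^{b}$ has coefficients in $\psi^{-1}\sigma^{a}\bar\sigma^{b}(1)$. By the main theorem of complex multiplication, the conjugates of these units are the ${}_c\vartheta_A(y/N_1p^n)$ with $y$ invertible. Written as a limit of sums over conjugates, the definition reads
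\begin{equation}\label{e:ell}
\big(c^2-c^{a+b}\psi(c)^{-2}\big)\,\kappa(\psi,K)(\sigma^{a}\bar\sigma^{b})\doteq\int_{(\cO_K\otimes\ZZ_{Np})^\times}\psi(\Nm y)\,y_\fp^{-a}y_{\bar\fp}^{-b}\,d\,{}_c\cS_A(y),
\end{equation}
where $\ZZ_{Np}=\prod_{q\mid Np}\ZZ_q$.

\section{Kato classes}

\subsection{Periods}
Fix bases $\gamma^\pm$ of the eigenspaces of complex conjugation on $V(\hg)$. Let $g$ be the $p$-stabilised specialisation of $\hg$ at an integer $\ell\ge2$, with tame nebentype $\eps_g$. Write $L(g,\chi,s)=\sum a_n(g)\chi(n)n^{-s}$; a superscript $(n)$ removes the Euler factors at primes dividing $n$.

The Betti class of $g$, normalised with the factor $(2\pi i)^{\ell+1}$, is $\omega_g=\Omega^+\gamma^++\Omega^-\gamma^-$. Let $\omega^*$ be the cusp form which spans $\mathrm{Fil}^0\mathbf D_{\mathrm{dR}}(V(g)^*)$ and pairs to $1$ with the vector $\eta_\hg$ of \cite[\S10.1]{KLZ}. Its Betti class has cup product zero with $\omega_g$, so
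\[ \cP(g)\coloneqq\omega^*\cup\Omega^+\gamma^+=-\,\omega^*\cup\Omega^-\gamma^-. \]
This is the Petersson norm in its cohomological normalisation, including the adjoint Euler factors at $p$.

The adjoint and Kitagawa--Mazur $p$-adic $L$-functions, and Kato's class $\kappa(\hg\times\psi)$ with coefficients in $V(\hg)^*(\psi^{-1})(-\hj)$, have the values
\begin{align}
L_p(\Ad\hg)(\ell)&=\cP(g)/\Omega^+\Omega^-,\label{e:ad}\\
L_p(\hg\times\tau,\nu)(\ell)&=\Big(1-\frac{p^\nu}{\tau(p)a_p(g)}\Big)\frac{\nu!\,(2\pi i)^{\ell-\nu}L(g,\tau,1+\nu)}{\Omega^\pm}\qquad(0\le\nu\le\ell),\label{e:MK}\\
\exp^*\kappa(g\times\psi)\big|_{\hj=\ell-\chi}&=\frac{L^{(p)}(g,\psi\chi,1+\ell)}{\Omega^\pm}\,\omega^*.\label{e:kato}
\end{align}
Here $\chi$ is a character modulo $p^n$, and $\exp^*$ is computed over $\QQ(\mu_{N_1p^n})\subset\CC$. The signs of the periods are $(-1)^\nu\tau(-1)$ in \eqref{e:MK} and $(-1)^\ell\psi\chi(-1)$ in \eqref{e:kato}. Formula \eqref{e:kato} is the normalisation in which the regulator of $\kappa(\hg\times\psi)$ is $L_p(\hg\times\psi)$; see \cite[Theorems 12.5 and 16.6]{Kato} and \cite{Och}. The quotient $\kappa(\hg\times\psi)/L_p(\Ad\hg)$ does not depend on the scaling of $\omega^*$.

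\subsection{Cup products of Siegel units}
Let $M$ be as in Proposition \ref{p:BF}. By additivity of the measure, ${}_d\Eis'(\one_P)$ is compatible with traces, so we may assume $N^2\mid M$. For characters $\nu,\hj$ with $(-1)^{\nu-1-\hj}=(-1)^r$, put $\hs=(\nu,\hk_2-\nu,-1-\hj)$ and
\[ B_c=c^2-c^{-s_1-s_3}\psi^{-1}\tau(c),\qquad B'_d=d^2-d^{-s_2-s_3}(\psi\tau\eps_g)(d)^{-1}. \]
When $0\le\nu\le\ell$ are integers, write
\[ I(\phi,\xi)=\langle{}_d\Eis'(\one_P),{}_c\Eis(\phi),\xi\rangle^\natural_\hs. \]
Let $\phi_f^\circ$ be the restriction of $\phi_f$ to the set where $y_1/N_2$ is prime to $N$.

\begin{theorem}[Kato]\label{t:Kato}
Let $\ell\ge2$ and $0\le\nu\le\ell$.
\begin{enumerate}[(a)]
\item The cyclotomic Iwasawa cohomology of $V(g)^*(\psi^{-1})$ is free of rank one over $\ZZ_p[[\ZZ_p^\times]]\otimes L$.
\item Let $R$ be a polynomial in the operators $U_q$ for $q\mid N$. At $\hj=\ell-\chi$,
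\[ \exp^*I(\phi_f^\circ,R\xi_g)\doteq B_cB'_d\,N_2^{s_3}\,L^{(Np)}(g,\psi\chi,1+\ell)\,\frac{\delta(Rg)}{\cP(g)}\,\omega^*, \]
with a constant independent of $\ell,\nu,\chi$ and $R$, where
\[ \delta(G)=(2\pi i)^{\ell+1}\sum_{b\in(\ZZ/N_2)^\times}\tau^{-1}(b)\int_{-b/N_2}^{i\infty}G(w)(N_2w+b)^\nu\,dw. \]
\end{enumerate}
\end{theorem}

Part (a) is \cite[Theorem 12.4(2)]{Kato}. Part (b) is \cite[Theorems 5.6 and 9.6]{Kato}, which say that the Betti class of the dual exponential of a zeta element is, in the appropriate sign eigenspace, an $L$-value times a modular symbol. Kato's parameters $(k,r,r')$ are $(\ell+2,\ell+1,\nu+1)$, the level is $Mp$, the cyclotomic conductor is $N_1p^n$, the set $S$ consists of the primes dividing $Np$, and his symbol $a(A)$ is $-b(N_2)$.

Here is the dictionary. The support of $\one_P(x)\phi_f^\circ(y)$ is the union, over $b\in(\ZZ/N_2)^\times$, of the sets where $x/M=P$ and the vectors $(y-bx)/N_2$ and $x$ form a basis at the primes of $S$. Such a pair $(y,x)$ is a basis for a curve $N_2$-isogenous to $E$. By \eqref{e:isog}, the measure of a small box around it is the cup product of the two Siegel units defining Kato's element on that curve. Summing over boxes with weights $y^\nu x^{\ell-\nu}\psi(t)t^{s_3}$, where $t=[y,x]/N_2$, is the twisted trace of \cite[\S\S8.4, 8.9]{Kato}. Our kernel has $[x,y]^{s_3}$ in place of $t^{s_3}$, which accounts for $N_2^{s_3}$. After summing against $\tau^{-1}(b)$, the four smoothing terms in Kato's formula combine to $B_cB'_d$. Pairing with the Betti class of $Rg$ gives (b).

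\begin{proposition}\label{p:Kato}
As classes in the three variables $\hk_2,\nu,\hj$,
\[ L_p(\Ad\hg)\cdot\big\langle{}_d\Eis'(\one_P),{}_c\Eis(\phi_f),\xi_\hg\big\rangle_\hs\doteq B_cB'_d\,N_2^{\nu-1-\hj}\,L_p(\hg\times\tau,\nu)\cdot\kappa(\hg\times\psi). \]
\end{proposition}

\begin{proof}
By Lemma \ref{l:dense} we may fix integers $\ell\ge2$ and $0\le\nu\le\ell$. By Lemmas \ref{l:Hecke} and \ref{l:Euler}, the trilinear form is then $I(\phi_f,\xi_g)$ times the Euler factor in \eqref{e:MK}. Both sides are bounded in $\hj$. The values \eqref{e:kato} are non-zero, since their Euler products converge. By Theorem \ref{t:Kato}(a), it is therefore enough to compare dual exponentials at the points $\hj=\ell-\chi$.

We first pass from $\phi_f$ to $\phi_f^\circ$. They differ only at primes $q$ dividing $N_2$ but not $N_1$. For such a prime, put $t_q=\psi(q)q^{s_3}=\psi\chi(q)q^{-1-\ell}$. On the part of the integral where $qN_2\mid y_1$, both $x$ and $y$ lie in the lattice $\ZZ x+qTE$. This lattice is $\lambda(TE')$ for an isogeny $\lambda\colon E'\to E$ of degree $q$. Substitute $x=\lambda x'$ and $y=\lambda y'$, using \eqref{e:isog}. Then
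\[ \phi_f(y)=\psi(q)\phi_f(y'),\qquad[x,y]=q[x',y'],\qquad[x,z]=[x',\hat\lambda z],\qquad[y,z]=[y',\hat\lambda z]. \]
For fixed $(E',x')$, the isogenies $\lambda$ which occur are exactly those defining $U_q$. So this part of $I(\phi_f,\xi)$ equals $t_qI(\phi_f,U_q\xi)$. The conditions at other primes are unaffected by the substitution, and hence
\[ I(\phi_f^\circ,\xi)=I\Big(\phi_f,\prod_q(1-t_qU_q)\xi\Big). \]

Now take $R=\prod_q\big(1+t_q(U_q-a_q(g))\big)$. The class $\xi_g$ is killed by $U_q^2-a_q(g)U_q+\eps_g(q)q^{\ell+1}$, so
\[ I(\phi_f^\circ,R\xi_g)=\prod_q\big(1-a_q(g)t_q+\eps_g(q)q^{\ell+1}t_q^2\big)\cdot I(\phi_f,\xi_g). \]
Dividing by this product turns $L^{(Np)}$ into $L^{(p)}$ in Theorem \ref{t:Kato}(b). The forms $Rg$ and $g$ have the same coefficients at indices prime to $N_2$. Since $\tau$ is primitive, the Mellin transform gives
\[ \delta(Rg)\doteq N_2^\nu\,\nu!\,(2\pi i)^{\ell-\nu}L(g,\tau,1+\nu), \]
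the constant being a Gauss sum. By the parity condition, the periods in \eqref{e:MK} and \eqref{e:kato} have opposite signs. The result now follows from \eqref{e:ad}--\eqref{e:kato}.
\end{proof}

\part{Specialisation at the Eisenstein point}

By Proposition \ref{p:BF}, formula \eqref{e:diag} and Proposition \ref{p:Heeg}, the three classes attached to $\hf$ have coefficients in $V(\hf)^*$ itself, with no pole at $X=0$. We now compute their images under $\pi$ and show that these are non-zero. It follows that the classes are not divisible by $X$, so that these images are the leading terms denoted $\hat\kappa^*$ in \cite{LR}.

\section{Degeneration of Beilinson--Flach elements}

Let $C_d=d^2-d^{2\hj-r-\hk_2}(\psi\tau\eps_g)(d)^{-1}$ be the smoothing factor of the Beilinson--Flach class at $\hk_1=r$.

\begin{theorem}\label{t:BF}
The class $\pi({}_d\kappa(\hf,\hg))$ is non-zero, and
\[ \pi\big({}_d\kappa(\hf,\hg)\big)\doteq C_d\cdot\Log(\hj)\cdot\frac{L_p(\hg\times\tau,\hj-1-r)}{L_p(\Ad\hg)}\cdot\kappa(\hg\times\psi). \]
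\end{theorem}

\begin{proof}
Proposition \ref{p:BF}, Theorem \ref{t:key} and \eqref{e:dy} give
\begin{align*}
\pi\big({}_d\kappa(\hf,\hg)\big)&\doteq\big\langle{}_d\Eis'(\one_P),\theta^{r+1}\Eis,\xi_\hg\big\rangle_{(\hj,\ \hk_2-\hj,\ r-\hj)}\\
&=\Log(\hj)\,\big\langle{}_d\Eis'(\one_P),\Eis,\xi_\hg\big\rangle_{(\nu,\ \hk_2-\nu,\ -1-\hj)},\qquad\nu=\hj-1-r.
\end{align*}
Apply Proposition \ref{p:Kato}. For this $\nu$, both $B_c$ and $N_2^{\nu-1-\hj}$ are non-zero constants, and $B'_d=C_d$.

At $\hk_2=\hj=\ell$ with $\ell$ large, the $L$-values in \eqref{e:MK} and \eqref{e:kato} are convergent Euler products, and the remaining factors are non-zero. So the class is non-zero.
\end{proof}

\section{Degeneration of diagonal cycles}

We keep the hypotheses of \S\ref{s:diag}.

\begin{theorem}\label{t:diag}
The class $\pi(\kappa(\hf,\hg,\hh))$ is non-zero, and
\[ \pi\big(\kappa(\hf,\hg,\hh)\big)\doteq\Log\big(\tfrac{r-\hk_2+\hk_3}{2}\big)\cdot{}_d\kappa(\hg,\hh)\big|_{\hj=1+(r+\hk_2+\hk_3)/2}. \]
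\end{theorem}

\begin{proof}
Take $c=d$. Formula \eqref{e:isog}, applied to $\hat\lambda$ and then to multiplication by $n$, gives
\[ n^{-2-r}\,\iota_{M/n}\,{}_d\Eis_{-2-r}(1)={}_d\Eis'_{-2-r}(\one_{\langle nP\rangle}). \]
The sum $\sum_{n\mid M}\mu(n)\one_{\langle nP\rangle}$ is the indicator function of the generators of $\langle P\rangle$. The isogeny defining $\iota_{M/n}$ has degree $pM/n$. So Theorem \ref{t:key} and \eqref{e:theta} give
\[ \pi(\breve\xi_\hf)\doteq\sum_{b\in(\ZZ/M)^\times}\theta^{r+1}\,{}_d\Eis'_{-2-r}(\one_{bP}). \]
The diamond operators fix $\xi_\hg\cup\xi_\hh$, so every $b$ makes the same contribution to \eqref{e:diag}. By \eqref{e:dx},
\[ \pi\big(\kappa(\hf,\hg,\hh)\big)\doteq\Log(s_2)\,\big\langle{}_d\Eis'(\one_P),\xi_\hg,\xi_\hh\big\rangle_{\hs+(r+1)(1,-1,-1)}. \]
Here $s_2=\frac{r-\hk_2+\hk_3}2$ and $s_1+r+1=1+\frac{r+\hk_2+\hk_3}2$. The formula now follows from Proposition \ref{p:BF}.

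It remains to see that the right-hand side is non-zero. The regulator of ${}_d\kappa(\hg,\hh)$ is, up to a unit, its smoothing factor times the $\hg$-dominant Rankin $p$-adic $L$-function \cite[Theorem 7.1.5]{LZ}. On our locus the smoothing factor is $d^2-d^{r+2}\ne0$. At an integer point with $\ell\ge m+r+2$, the $p$-adic $L$-function interpolates $L(g_\ell,h_m,2+\frac{r+\ell+m}2)$. Since $r>0$, this value is a convergent Euler product. The interpolation factors at $p$ have the form $1-w$ with $|w|=p^{r/2}$ or $p^{-1-r/2}$, so they are non-zero too.
\end{proof}

\section{Degeneration of Heegner classes}

We keep the hypotheses of \S\ref{s:CM}, and put $a=r/2+\hj$ and $b=r/2-\hj$.

\begin{theorem}\label{t:Heeg}
The class $\pi(\kappa(\hf,K))$ is non-zero, and
\[ \pi\big(\kappa(\hf,K)\big)\doteq(-1)^{a}\Log(a)\cdot\kappa(\psi,K)(\sigma^{a+1}\bar\sigma^{b+1}). \]
\end{theorem}

\begin{proof}
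We have $[u,y]=[u,v]\,y_{\bar\fp}$ and $[v,y]=-[u,v]\,y_\fp$. Proposition \ref{p:Heeg}, Theorem \ref{t:key} and Lemma \ref{l:Bol} give
\[ \pi\big(\kappa(\hf,K)\big)\doteq\int\Theta H_{a,b}\;z_K^*\Eis\doteq(-1)^a\Log(a)\int\phi_f(y)\,y_\fp^{-1-a}\,y_{\bar\fp}^{-1-b}\,d\,{}_c\cS_E(y), \]
where $y_\fp$ and $y_{\bar\fp}$ run over units. Choose $Q\in E[\bar\fn^2]$. Since $E=\CC/\bar\fn^{-1}$, the coordinates $y_1/N_1$ and $y_2$ are, up to fixed units, the components of $y$ at $\bar\fn$ and at $\fn$. So the integrand is supported on $(\cO_K\otimes\ZZ_{Np})^\times$, and there $\phi_f(y)$ is a non-zero constant times $\psi(\Nm y)$. By \eqref{e:isog} for the isogeny $A\to E$, the integral is \eqref{e:ell} at $(a+1,b+1)$. The smoothing factor there is a non-zero constant, which proves the formula.

The regulator of $\kappa(\psi,K)$ is Katz's $p$-adic $L$-function \cite[Chapter II, \S4]{dS}. For large integers $a$, its value at $\sigma^{a+1}\bar\sigma^{b+1}$ is a non-zero multiple of the $L$-value of a unitary Hecke character at $1+r/2$. Such $L$-functions have no zeros with real part $\ge1$, so the class is non-zero.
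\end{proof}

\begin{remark}
Several coordinates on the anticyclotomic line are used in \cite[\S C3]{LR}, and the theorem can be read without any of them. The logarithm vanishes at the infinity types $(0,r),\dots,(r,0)$ and their finite-order twists. The elliptic unit class is evaluated at the unique character for which the two sides have the same coefficients.
\end{remark}

\begin{thebibliography}{BCD+14}

\bibitem[AIS15]{AIS} F.~Andreatta, A.~Iovita and G.~Stevens, \emph{Overconvergent Eichler--Shimura isomorphisms}, J. Inst. Math. Jussieu \textbf{14} (2015).

\bibitem[Bel12]{Bel} J.~Bella\"iche, \emph{Critical $p$-adic $L$-functions}, Invent. Math. \textbf{189} (2012).

\bibitem[BC06]{BC} J.~Bella\"iche and G.~Chenevier, \emph{Lissit\'e de la courbe de Hecke de $\mathrm{GL}_2$ aux points Eisenstein critiques}, J. Inst. Math. Jussieu \textbf{5} (2006).

\bibitem[BD15]{BD} J.~Bella\"iche and S.~Dasgupta, \emph{The $p$-adic $L$-functions of evil Eisenstein series}, Compos. Math. \textbf{151} (2015).

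\bibitem[BCD+14]{BCDDPR} M.~Bertolini, F.~Castella, H.~Darmon, S.~Dasgupta, K.~Prasanna and V.~Rotger, \emph{$p$-adic $L$-functions and Euler systems: a tale in two trilogies}, London Math. Soc. Lecture Note Ser. \textbf{414} (2014).

\bibitem[BDV22]{BDV} M.~Bertolini, H.~Darmon and R.~Venerucci, \emph{Heegner points and Beilinson--Kato elements: a conjecture of Perrin-Riou}, Adv. Math. \textbf{398} (2022).

\bibitem[BSV22]{BSV} M.~Bertolini, M.~A.~Seveso and R.~Venerucci, \emph{Reciprocity laws for balanced diagonal classes}, Ast\'erisque \textbf{434} (2022).

\bibitem[BS26]{BS} A.~Burungale and M.~Sangiovanni Vincentelli, \emph{Theta classes on modular curves and Euler systems I: Constructions}, arXiv:2612.00677.

\bibitem[Col04]{Col} P.~Colmez, \emph{La conjecture de Birch et Swinnerton-Dyer $p$-adique}, Ast\'erisque \textbf{294} (2004).

\bibitem[dS87]{dS} E.~de Shalit, \emph{Iwasawa theory of elliptic curves with complex multiplication}, Academic Press, 1987.

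\bibitem[GS20]{GS} M.~Greenberg and M.~A.~Seveso, \emph{Triple product $p$-adic $L$-functions for balanced weights}, Math. Ann. \textbf{376} (2020).

\bibitem[JLZ21]{JLZ} D.~Jetchev, D.~Loeffler and S.~L.~Zerbes, \emph{Heegner points in Coleman families}, Proc. Lond. Math. Soc. \textbf{122} (2021).

\bibitem[Kat04]{Kato} K.~Kato, \emph{$p$-adic Hodge theory and values of zeta functions of modular forms}, Ast\'erisque \textbf{295} (2004).

\bibitem[Kin15]{Kin} G.~Kings, \emph{Eisenstein classes, elliptic Soul\'e elements and the $\ell$-adic elliptic polylogarithm}, London Math. Soc. Lecture Note Ser. \textbf{418} (2015).

\bibitem[KLZ17]{KLZ} G.~Kings, D.~Loeffler and S.~L.~Zerbes, \emph{Rankin--Eisenstein classes and explicit reciprocity laws}, Camb. J. Math. \textbf{5} (2017).

\bibitem[LR22]{LR} D.~Loeffler and \'O.~Rivero, \emph{Eisenstein degeneration of Euler systems}, arXiv:2201.02078.

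\bibitem[LZ16]{LZ} D.~Loeffler and S.~L.~Zerbes, \emph{Rankin--Eisenstein classes in Coleman families}, Res. Math. Sci. \textbf{3} (2016).

\bibitem[Och06]{Och} T.~Ochiai, \emph{On the two-variable Iwasawa main conjecture}, Compos. Math. \textbf{142} (2006).

\bibitem[PS13]{PS} R.~Pollack and G.~Stevens, \emph{Critical slope $p$-adic $L$-functions}, J. Lond. Math. Soc. \textbf{87} (2013).

\bibitem[PR25]{PR1} J.~Polo and \'O.~Rivero, \emph{Eisenstein degeneration of Beilinson--Kato classes and circular units}, with an appendix by J.-F.~Wu, arXiv:2501.01514.

\bibitem[PR26]{PR2} J.~Polo and \'O.~Rivero, \emph{Irregular weight-one Eisenstein series and Euler systems}, arXiv:2611.17210.

\bibitem[Pot13]{Pot} J.~Pottharst, \emph{Analytic families of finite-slope Selmer groups}, Algebra Number Theory \textbf{7} (2013).

\end{thebibliography}

\end{document}
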